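\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\XA}{\mathscr{X}}
\newcommand{\ZA}{\mathscr{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Hodge ideals of the determinant by a degree count]{Hodge ideals of the determinant\\ by a degree count on triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M12, 14F10, 14J17, 13D45}
\keywords{Hodge ideals, determinantal ideals, symbolic powers, Grothendieck--Springer map}

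\begin{abstract}
We give a short proof of the theorem of Perlman and Raicu which expresses the Hodge ideals of the generic determinant through symbolic powers of ideals of minors. Since the determinant of a triangular matrix is a monomial, the Grothendieck--Springer map turns the determinant hypersurface into a normal crossing divisor. Counting degrees of logarithmic forms then bounds the degrees of the graded pieces of the Hodge filtration from below, and those of their local cohomology from above. These two bounds give the two inclusions in the theorem, by induction on the size of the matrix. The proof needs no representation theory, weight filtration, or $b$-functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Z$ be a reduced divisor in a smooth complex variety $X$. Saito's theory \cite{saito} endows the localization $\mc{O}_X(*Z)$ with an exhaustive increasing filtration $F_{\bullet}$, the \defi{Hodge filtration}, for which $F_{-1}=0$ and the sections of $F_k$ have poles of order at most $k+1$. Musta\c t\u a and Popa \cite{MP} encode it in the \defi{Hodge ideals} $I_k(Z)$, defined by
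\[
 F_k(\mc{O}_X(*Z)) = I_k(Z)\cdot\mc{O}_X((k+1)Z)\quad\mbox{for }k\geq 0.
\]
If $Z$ is smooth, then all of these ideals are equal to $\mc{O}_X$.

We are concerned with the divisor $\ZA$ of singular matrices in $\XA=\bb{C}^{n\times n}$. Write $S=\bb{C}[x_{i,j}]$ for the ring of functions on $\XA$, so that $\mc{O}_{\XA}(*\ZA)$ corresponds to $S_{\det}$. The $p\times p$ minors generate an ideal $J_p\subset S$, whose \defi{symbolic power} $J_p^{(d)}$ is the ideal of polynomials with order of vanishing at least $d$ along the matrices of rank $<p$. In particular $J_p^{(d)}=S$ for $d\leq 0$. Our purpose is to give a simple proof of the following result of Perlman and Raicu \cite[Theorem~1.1]{PR}.

\begin{theorem}\label{thm:main}
For all $n\geq 1$ and $k\geq 0$ we have
\begin{equation}\label{eq:main}
 I_k(\ZA) = \bigcap_{p=1}^{n-1} J_p^{\left((n-p)(k-1)-\binom{n-p}{2}\right)}.
\end{equation}
\end{theorem}

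We know of two earlier proofs. The one in \cite{PR} starts from the characters and the characteristic varieties of the simple equivariant $\D$-modules on $\XA$, and from the lattice of $\D$-submodules of $S_{\det}$. It finds the Hodge filtration on each simple module up to a shift, by means of the Cohen--Macaulay property and the Littlewood--Richardson rule, and it fixes the shifts by computing the weight filtration. L\H{o}rincz and Yang \cite{LY} instead compute the $V$-filtration from the $b$-functions of the isotypic components of $S_{\det}$, and recover the Hodge filtration from it. Both proofs determine the $\GL_n\times\GL_n$-character of $I_k(\ZA)$, which is then matched with the characters of the symbolic powers found in \cite{DEP}. Both papers also contain many other results, for instance on weight filtrations, which we do not revisit.

Our proof uses none of these ingredients. Away from the origin, (\ref{eq:main}) reduces to the same formula for smaller matrices. At the origin, the only symmetry that we use is scaling. We grade $S_{\det}$ by $\deg(x_{i,j})=1$, we let $\m=J_1$ be the maximal homogeneous ideal of $S$, and we write $\gr_k=F_k/F_{k-1}$.

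\begin{theorem}\label{thm:bounds}
For every $k\geq 0$, the submodule $F_k(S_{\det})$ is graded, and
\begin{itemize}
 \item[(a)] $\gr_k(S_{\det})$ vanishes in degrees $<-k-\binom{n+1}{2}$;
 \item[(b)] $H^q_{\m}(\gr_k(S_{\det}))$ vanishes in degrees $>-k-\binom{n+1}{2}$, for all $q\geq 0$.
\end{itemize}
\end{theorem}

Part (a) is responsible for the inclusion $\subseteq$ in (\ref{eq:main}), and the case $q=0$ of part (b) for the inclusion $\supseteq$. As an illustration take $n=2$, where (\ref{eq:main}) reads $I_k(\ZA)=\m^{k-1}$ for $k\geq 1$. Then $\det^{-3}$ defines a non-zero class in $\gr_3(S_{\det})$ which is killed by $\m$. Its degree is $-6$, so both bounds are attained.

To prove Theorem~\ref{thm:bounds} we use the complex of logarithmic forms by which \cite{MP} computes Hodge ideals on a log resolution. The new point is to replace the log resolution with the Grothendieck--Springer map. This map is only generically finite, so we recover $S_{\det}$ only as a direct summand of a direct image, but that is enough for a vanishing statement. In return, the source is a vector bundle, on which both bounds can be read off from a local basis.

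The direct image of the structure sheaf under the Grothendieck--Springer map was studied by Hotta and Kashiwara \cite{HK}, and Ginzburg \cite{ginzburg} applied Saito's theory to their construction in his work on commuting varieties. Computing local cohomology at the origin along the zero section of a vector bundle is a familiar device, which appears in a related setting in \cite[Proposition~2.8]{KPR}. The induction by inverting a matrix entry is classical \cite[Proposition~2.4]{BV}.

As a complement, we recover the generation level and the character of the Hodge filtration \cite[Theorem~1.2]{PR}. By Cauchy's formula \cite[Corollary~2.3.3]{weyman}, $S_{\det}$ is the direct sum of the representations $\bb{S}_{\lambda}\bb{C}^n\oo\bb{S}_{\lambda}\bb{C}^n$, one for each $\lambda=(\lambda_1\geq\cdots\geq\lambda_n)\in\bb{Z}^n$.

\begin{theorem}\label{thm:filtration}
The Hodge filtration on $S_{\det}$ has generation level $\binom{n}{2}$. The summand indexed by $\lambda$ is contained in $F_k(S_{\det})$ if and only if
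\[\sum_{i=1}^n\max(0,\,i-n-1-\lambda_i)\leq k.\]
\end{theorem}

\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} describes the Grothendieck--Springer map and lists the general facts about Hodge modules that we use. Theorem~\ref{thm:bounds} is proved in Section~\ref{sec:bounds}, and Theorems~\ref{thm:main} and~\ref{thm:filtration} in Section~\ref{sec:ideals}.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard. Throughout the paper we set
\[ N=n^2,\qquad c=\binom{n}{2},\qquad r=\binom{n+1}{2},\qquad\mbox{so that }N=c+r.\]
We identify quasi-coherent sheaves on $\XA$ with $S$-modules. We write $\D$ for the Weyl algebra of $S$, with its order filtration $F_{\bullet}$, and with the grading $\deg(x_{i,j})=1$, $\deg(\partial_{i,j})=-1$.

\subsection{Flags and triangular matrices}\label{subsec:flags}

Let $\bb{F}$ be the variety of complete flags in $\bb{C}^n$, which has dimension $c$. The \defi{Grothendieck--Springer map} is the projection
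\[ \pi:Y=\{(L_{\bullet},x)\in\bb{F}\times\XA : xL_i\subseteq L_i\mbox{ for all }i\}\lra\XA.\]
Here $Y$ is a vector bundle of rank $r$ over $\bb{F}$, hence it is smooth of dimension $N$. The map $\pi$ is projective, surjective, and generically finite of degree $n!$. It is also \defi{semismall}, that is,
\begin{equation}\label{eq:semismall}
 \dim(Y\times_{\XA}Y)=N.
\end{equation}
Indeed, $\GL_n$ has finitely many orbits on $\bb{F}\times\bb{F}$, and the stabilizer of a pair of flags is open and dense in the vector space of matrices preserving both flags. The part of $Y\times_{\XA}Y$ lying over any one orbit therefore has dimension $\dim(\GL_n)=N$.

We fix a finite cover of $\bb{F}$ by translates of the big Schubert cell, and we call a non-empty intersection $W$ of members of this cover a \defi{chart}. A chart is an affine open subset of $\bb{A}^c$, with coordinates $w_1,\dots,w_c$, over which $\GL_n\to\bb{F}$ has a section $\sigma$. Its preimage $Y_W\subseteq Y$ is the product of $W$ with the space of upper triangular matrices $b=(b_{i,j})$, and $\pi(w,b)=\sigma(w)\,b\,\sigma(w)^{-1}$. In the coordinate ring $R_W=\mc{O}(W)[b_{i,j}:i\leq j]$ of $Y_W$ we thus have
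\begin{equation}\label{eq:chart}
 \pi^*(\det)=b_{1,1}\cdots b_{n,n}\qquad\mbox{and}\qquad \m R_W=(b_{i,j}:i\leq j).
\end{equation}
The function $b_{i,i}$ is the eigenvalue of $x$ on $L_i/L_{i-1}$, so it is defined on all of $Y$. It follows that $E=\pi^{-1}(\ZA)$ is a simple normal crossing divisor.

Scaling the matrix while fixing the flag defines a grading on the functions and forms on $Y_W$, with $\deg(w_i)=0$ and $\deg(b_{i,j})=1$. It is compatible with $\pi^*$ and with restriction to smaller charts.

\subsection{Hodge modules and logarithmic forms}\label{subsec:hodge}

We denote by $\mc{O}_X^H$ the constant Hodge module on a smooth variety $X$, and by $f_+$ the direct image on derived categories of mixed Hodge modules. We pass from a filtered left $\D$-module $P$ to a right one by setting $F_k(\omega_X\oo P)=\omega_X\oo F_k(P)$. This omits the customary shift by $\dim(X)$, which does no harm because $\dim(Y)=\dim(\XA)$. We will use the following facts.

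\begin{itemize}
\item[(H1)] The functors $f_+$ lift the functors $Rf_*$ on constructible complexes and are compatible with composition. They are right adjoint to pull-back, and for $f$ proper they commute with duality. If $f$ is the inclusion of the complement of a divisor $Z\subset X$, then $f_+$ is exact, and $f_+\mc{O}^H_{X\setminus Z}$ is the mixed Hodge module $\mc{O}_X(*Z)$ \cite[Section~4]{saito}.

\item[(H2)] If $f:X'\to X$ is smooth, then $I_k(f^*Z)=I_k(Z)\cdot\mc{O}_{X'}$ \cite[Proposition~15.1]{MP}.

\item[(H3)] Consider the filtered complex $C^{\bullet}$ of sheaves of right $\D$-modules on $Y$ with terms
\[ C^{-t}=\Omega_Y^{N-t}(\log E)\oo_S\D,\qquad F_kC^{-t}=\Omega_Y^{N-t}(\log E)\oo_S F_{k-t}(\D)\]
for $0\leq t\leq N$, and with differential
\[ \delta(\eta\oo P)=d\eta\oo P+\sum_{i,j}(\pi^*dx_{i,j}\wedge\eta)\oo\partial_{i,j}P.\]
Then $\bb{H}^q(Y,C^{\bullet})$ is the right $\D$-module underlying $\mc{H}^q(\pi_+\mc{O}_Y(*E))$. The maps $\bb{H}^q(Y,F_kC^{\bullet})\to\bb{H}^q(Y,C^{\bullet})$ are injective, and their images form the Hodge filtration. Consequently,
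\begin{equation}\label{eq:strict}
 \gr_k\bb{H}^q(Y,C^{\bullet})=\bb{H}^q(Y,\gr_kC^{\bullet}).
\end{equation}
\end{itemize}

Fact (H3) holds for any simple normal crossing divisor on any smooth $N$-dimensional variety projective over $\XA$. It combines the filtered resolution of $\omega_Y(*E)$ by the logarithmic de Rham complex \cite[Proposition~3.1]{MP} with Saito's strictness theorem for projective direct images \cite[Theorem~2.14]{saito}.

We always compute hypercohomology using the total \v{C}ech complex of the affine cover of $Y$ induced by our cover of $\bb{F}$. Since $\delta$ has degree zero, all the groups in (H3) are graded, and the maps between them preserve degrees.

\section{Degree bounds for the Hodge filtration on $S_{\det}$}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:bounds}, by comparing $S_{\det}$ with the filtered right $\D$-module
\[ M=\bb{H}^0(Y,C^{\bullet}).\]
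We write $dx$ for the standard volume form on $\XA$, which has degree $N$, so that the right $\D$-module corresponding to $S_{\det}$ is $S_{\det}\,dx$.

\subsection{The localization as a direct summand}\label{subsec:summand}

\begin{lemma}\label{lem:summand}
We have $\bb{H}^q(Y,C^{\bullet})=0$ for $q\neq 0$. Moreover, $S_{\det}\,dx$ is a direct summand of the $\D$-module $M$, compatibly with both the Hodge filtrations and the gradings.
\end{lemma}

\begin{proof}
Let $f:U\to\XA$ be the inclusion of the invertible matrices, and let $\rho:V=Y\setminus E\to U$ be the restriction of $\pi$. By (H1) we have
\[ \pi_+\mc{O}_Y(*E)=f_+(\rho_+\mc{O}_V^H).\]
The map $\rho$ is proper and semismall by (\ref{eq:semismall}), so $R\rho_*\bb{Q}_V[N]$ is perverse \cite[Proposition~4.2.1]{dCM}. In other words, $\rho_+\mc{O}_V^H$ is concentrated in cohomological degree $0$. The adjunction map $\mc{O}_U^H\to\rho_+\mc{O}_V^H$ is split, since its composition with the dual (trace) map $\rho_+\mc{O}_V^H\to\mc{O}_U^H$ is multiplication by $\deg(\rho)=n!$. Applying the exact functor $f_+$ and using (H3), we obtain all the assertions except the one about gradings.

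For that one it suffices to show that the grading on each of the two modules is determined by the $\D$-module structure. We claim that in both of them the Euler operator $\theta=\sum x_{i,j}\partial_{i,j}$ acts on homogeneous elements by
\begin{equation}\label{eq:euler}
 u\cdot\theta=-\deg(u)\,u.
\end{equation}
On $S_{\det}\,dx$ this holds because a vector field acts as minus the Lie derivative. For $M$, let $\iota$ be the contraction with the vector field on $Y$ that generates the scaling. This vector field is tangent to $E$, so $\iota$ acts on logarithmic forms, and hence on $C^{\bullet}$. We have $\iota(\pi^*dx_{i,j})=\pi^*x_{i,j}$. If $\eta$ and $P$ are homogeneous, then Cartan's formula and the relation $\theta P=\deg(P)P+P\theta$ give
\[ (\delta\iota+\iota\delta)(\eta\oo P)=\deg(\eta)\,\eta\oo P+\eta\oo\theta P=\deg(\eta\oo P)\,\eta\oo P+(\eta\oo P)\cdot\theta.\]
Since $\iota$ commutes with restrictions, the operator $u\mapsto\deg(u)\,u+u\cdot\theta$ is null-homotopic on the total \v{C}ech complex. This proves (\ref{eq:euler}) for $M$.
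\end{proof}

\subsection{Counting degrees}\label{subsec:count}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
The submodules $F_k(M)$ are graded, so the same holds for $F_k(S_{\det})$ by Lemma~\ref{lem:summand}. Multiplication by $dx$ moves degree $-k-r$ to degree $c-k$. By the lemma again, it is enough to show that $\gr_k(M)$ lives in degrees $\geq c-k$, and that its local cohomology lives in degrees $\leq c-k$.

Over a chart $W$, the sheaf $\Omega^1_Y(\log E)$ has a basis of $N$ homogeneous forms: the $c$ forms $db_{i,j}$ with $i<j$ have degree $1$, and the remaining ones, $dw_i$ and $db_{i,i}/b_{i,i}$, have degree $0$. A wedge product of all but $t$ of these forms has degree at least $c-t$ and at most $N-t$. A monomial of order $k-t$ in the $\partial_{i,j}$ has degree $t-k$. Therefore, whatever the value of $t$,
\begin{equation}\label{eq:window}
 \Gamma(Y_W,\gr_kC^{-t})\mbox{ is a free $R_W$-module with a basis in degrees between $c-k$ and $N-k$.}
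\end{equation}
Let $K_k^{\bullet}$ be the total \v{C}ech complex of $\gr_kC^{\bullet}$. It is a bounded complex of graded $S$-modules, whose terms are finite direct sums of modules as in (\ref{eq:window}), with $S$ acting through $\pi^*:S\to R_W$. By (\ref{eq:strict}) and Lemma~\ref{lem:summand}, its only cohomology is $H^0(K_k^{\bullet})=\gr_k(M)$.

(a) The rings $R_W$ live in degrees $\geq 0$. By (\ref{eq:window}), the module $K_k^0$ lives in degrees $\geq c-k$, and so does its subquotient $\gr_k(M)$.

(b) By (\ref{eq:chart}), $H^q_{\m}(R_W)$ is the local cohomology of a polynomial ring in $r$ variables over $\mc{O}(W)$, with support in the ideal of the variables. It vanishes for $q\neq r$, and for $q=r$ it is spanned over $\mc{O}(W)$ by the Laurent monomials in which all $r$ exponents are negative. It therefore lives in degrees $\leq -r$. By (\ref{eq:window}), each $H^q_{\m}(K_k^p)$ lives in degrees $\leq N-k-r=c-k$. The same then holds for the abutment of the spectral sequence of graded modules
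\[ E_1^{p,q}=H^q_{\m}(K_k^p)\ \Longrightarrow\ H^{p+q}_{\m}(\gr_k(M)).\qedhere\]
\end{proof}

\section{Hodge ideals, generation level, and characters}\label{sec:ideals}

We now derive Theorem~\ref{thm:main} from the degree bounds, and then turn to Theorem~\ref{thm:filtration}. We abbreviate $F_k=F_k(S_{\det})$.

\subsection{Induction on the size of the matrix}\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_k$ denote the right side of (\ref{eq:main}). If $n=1$ then $\ZA$ is smooth, and $I_k(\ZA)=S=Q_k$. Suppose that $n\geq 2$, and that the theorem holds for the space $\XA'$ of matrices of size $n-1$.

We first check that
\begin{equation}\label{eq:off-origin}
 I_k(\ZA)\mbox{ and }Q_k\mbox{ agree on }\XA\setminus\{0\}.
\end{equation}
By symmetry it is enough to do so on the open set $x_{1,1}\neq 0$. The Schur complement
\[x'=\left(x_{i,j}-x_{i,1}x_{1,j}/x_{1,1}\right)_{2\leq i,j\leq n},\]
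together with the first row and column of $x$, identifies this set with $\XA'\times\bb{C}^*\times\bb{C}^{2n-2}$, and we have $\operatorname{rank}(x)=\operatorname{rank}(x')+1$. Hence on this set $\ZA$ is the pull-back of the determinant hypersurface of $\XA'$, the ideal $J_1^{(d)}$ is trivial, and for $p\geq 2$ the ideal $J_p^{(d)}$ is the pull-back of the ideal $J_{p-1}^{(d)}$ on $\XA'$. The exponents in (\ref{eq:main}) depend only on $k$ and on $n-p=(n-1)-(p-1)$, so (\ref{eq:off-origin}) follows from (H2) and the induction hypothesis.

Both ideals are homogeneous, so we fix a homogeneous $0\neq h\in S$ and put $g=h/\det^{k+1}$. By definition, $h\in I_k(\ZA)$ if and only if $g\in F_k$. The term $p=1$ in (\ref{eq:main}) is $J_1^{(a)}=S_{\geq a}$, where
\[ a=(n-1)(k-1)-\binom{n-1}{2}=n(k+1)-k-r.\]
It follows that
\begin{equation}\label{eq:p=1}
 h\in J_1^{(a)}\quad\Longleftrightarrow\quad\deg(g)\geq -k-r.
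\end{equation}
Let $l\geq 0$ be minimal such that $g\in F_l$, so that the class $\overline{g}\in\gr_l(S_{\det})$ is non-zero.

Suppose that $h\in I_k(\ZA)$, that is, $l\leq k$. Theorem~\ref{thm:bounds}(a) gives $\deg(g)\geq -l-r\geq -k-r$, so $h\in J_1^{(a)}$. The terms with $p\geq 2$ in (\ref{eq:main}) impose conditions at the generic points of subvarieties other than the origin, and $h$ satisfies them by (\ref{eq:off-origin}). Thus $h\in Q_k$.

Suppose conversely that $h\in Q_k$, and assume that $l>k$. By (\ref{eq:off-origin}), a power of $\m$ multiplies $h$ into $I_k(\ZA)$, and hence it multiplies $g$ into $F_k\subseteq F_{l-1}$. This means that $\overline{g}\in H^0_{\m}(\gr_l(S_{\det}))$. Theorem~\ref{thm:bounds}(b) gives $\deg(g)\leq -l-r<-k-r$, which contradicts (\ref{eq:p=1}). Thus $l\leq k$, and $h\in I_k(\ZA)$.
\end{proof}

\subsection{The generation level}\label{subsec:level}

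The \defi{generation level} is the least $q$ such that $F_l(\D)\cdot F_q=F_{q+l}$ for all $l\geq 0$. Equivalently, it is the least $q$ such that $\gr_k(S_{\det})=\sum_{i,j}\partial_{i,j}\gr_{k-1}(S_{\det})$ for all $k>q$. We show that it equals $c$, which is the first assertion of Theorem~\ref{thm:filtration}.

For the upper bound we adapt the criterion of \cite[Theorem~17.1]{MP}. By Lemma~\ref{lem:summand}, we may work with $M$ in place of $S_{\det}$. The sum $K^{\bullet}=\bigoplus_kK_k^{\bullet}$ is a bounded complex of free modules over $A=\bb{C}[\partial_{i,j}]$, and it is quasi-isomorphic to $\gr(M)$. With $\bb{C}=A/(\partial_{i,j})$, we get $\gr(M)\oo_A\bb{C}=H^0(K^{\bullet}\oo_A\bb{C})$. Setting the $\partial_{i,j}$ equal to zero leaves only the term $t=k$ of $\gr_kC^{\bullet}$, so that
\[ \gr_k(M)\Big/\sum_{i,j}\gr_{k-1}(M)\,\partial_{i,j}\ =\ H^k\left(Y,\Omega_Y^{N-k}(\log E)\right).\]
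This vanishes for $k>c$, because $Y$ is affine over the $c$-dimensional variety $\bb{F}$.

If the generation level were less than $c$, then we would have $S_{\det}=\D\cdot F_{c-1}=A\cdot F_{c-1}$. By Theorem~\ref{thm:bounds}(a), $F_{c-1}$ lives in degrees $>-N$. The element $\det^{-n}$ has degree $-N$, so it would lie in $\sum_{i,j}\partial_{i,j}S_{\det}$, and the form $\det^{-n}dx$ would be exact on $\GL_n$. This is impossible: it is a non-zero invariant form of top degree, so its integral over the unitary group is non-zero.

\subsection{The character of the Hodge filtration}\label{subsec:character}

The second assertion of Theorem~\ref{thm:filtration} is a translation of Theorem~\ref{thm:main}, made in the opposite direction in \cite[Section~4.3]{PR}. It is clear for $k<0$, so we let $k\geq 0$. By \cite[Section~7]{DEP}, the summand of $S$ indexed by a partition $\mu$ lies in $J_p^{(d)}$ if and only if $\mu_p+\cdots+\mu_n\geq d$. We apply this with $\mu_i=\lambda_i+k+1$. By (\ref{eq:main}), the summand of $S_{\det}$ indexed by $\lambda$ lies in $F_k$ if and only if
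\[ \sum_{i=p}^n(i-n-1-\lambda_i)\leq k\quad\mbox{for }1\leq p\leq n,\]
where the case $p=n$ says that $\mu$ is a partition. The terms $i-n-1-\lambda_i$ increase with $i$, so these inequalities hold precisely when the sum of the positive terms is at most $k$. This completes the proof of Theorem~\ref{thm:filtration}.

To compare with the statement in \cite[Theorem~1.2]{PR}, let $0\leq s\leq n$ be the index for which $\lambda_s\geq s-n\geq\lambda_{s+1}$. The non-negative terms are those with $i>s$, and the condition becomes $\lambda_{s+1}+\cdots+\lambda_n\geq-\binom{n-s+1}{2}-k$.

\end{document}
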